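# Sharp periods and positivity in equivariant Ehrhart theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ act on a $d$-dimensional lattice polytope $P$. Stapledon proved that the permutation character on the lattice points of $mP$ is a quasi-polynomial in $m$ whose period divides the exponent of $G$. We show that the coefficient of $m^{d-k}$ has period dividing $\operatorname{lcm}(1,\dots,k+1)$ for every $G$, and that this is optimal. We also show that the equivariant $h^*$-series of $NP$ is effective whenever $N$ is divisible by $\gcd(|G|,\operatorname{lcm}(1,\dots,d+1))$. The previous general condition was divisibility by $|G|$. The main tool is a new effectiveness criterion, which also proves a statement of Stapledon that was left open by his erratum. Finally, we prove his Conjecture 12.3 and disprove his Conjecture 12.2.

## 1. Introduction

We use the setup of [S1, §4]. Let $\Lambda$ be a lattice of rank $d+1$, let $V=\Lambda\otimes\mathbb R$, and let $\operatorname{ht}\colon\Lambda\to\mathbb Z$ be a surjective homomorphism. A finite group $G$ acts linearly on $\Lambda$, preserving $\operatorname{ht}$ and a $d$-dimensional lattice polytope $P\subset\{\operatorname{ht}=1\}$. Superscripts denote fixed points, and $G_F$ is the stabilizer of a set $F$.

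Let $L(m)$ be the permutation character of $G$ on $mP\cap\Lambda$, and let $D(t)$ be the class function $g\mapsto\det(1-tg\mid V)$. Put
$$E_P(t)=\sum_{m\ge0}L(m)t^m,\qquad \varphi_P(t)=D(t)E_P(t),\qquad \Phi_N(t)=D(t^N)E_P(t).$$
We write $\varphi_P(t;g)$ for the value at $g$, and similarly for other class functions. A series is *effective* if every coefficient is the character of a representation. The terms of $\Phi_N$ with exponent divisible by $N$ form $\varphi_{NP}(t^N)$. Hence $\varphi_{NP}$ is effective whenever $\Phi_N$ is.

### Previous results

**Periods.** The main theorem of [S1], Theorem 5.7, states that $L(m)=\sum_iL_i(m)m^i$ is a quasi-polynomial with period dividing the exponent $\exp G$, and that it satisfies reciprocity. Moreover, $L_d$ is constant and $L_{d-1}$ has period dividing $2$ [S1, Corollaries 5.9, 5.11]. The periods of the lower coefficients are posed as a problem in [S1, §12].

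**Positivity.** The series $\varphi_P$ is effective if $P$ supports an invariant nondegenerate polynomial [S1, Theorem 7.7], or has an invariant lattice triangulation [S2, Theorem 1.4]. For arbitrary $P$ and $G$, the best result I know is that $\Phi_N$ is effective when $|G|$ divides $N$ [S2, Theorem 1.5, Corollary 1.6].

Corollary 7.10 of [S1] asserts that $\varphi_P$ is effective if every face $F$ of dimension greater than one contains a $G_F$-fixed lattice point. The erratum in [S2] explains that its proof is incomplete, and reports neither a proof nor a counterexample. Clarke [C] recently proved it for $|G|=2$.

Clarke also gave six-dimensional examples in which $\varphi_P$ is a polynomial but is not effective. So positivity does not follow from polynomiality.

### New results

Put $\lambda_n=\operatorname{lcm}(1,\dots,n)$ and $c=\operatorname{codim}V^G=d-\dim P^G$.

**Theorem A.**

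1. For $0\le k\le d$, the period of $L_{d-k}$ divides $\gcd(\exp G,\lambda_{k+1})$. The period of $L$ divides $\gcd(\exp G,\lambda_{c+1})$.
2. If $\gcd(|G|,\lambda_{c+1})$ divides $N$, then $\Phi_N$ and $\varphi_{NP}$ are effective polynomials.
3. For every $2\le q\le d+1$ there is an example, with $G$ cyclic of order $q$ and $c=q-1$, in which $L_{d-k}$ has period exactly $q$ for all $q-1\le k\le d$. If $q\le d$, then in this example $\varphi_{NP}$ is a polynomial only when $q\mid N$.

Letting $q$ run over prime powers in (3) shows that the bounds are sharp in the following senses.

- The least common period of $L_{d-k}$, over all $(P,G)$ with $\exp G$ dividing $e$, is exactly $\gcd(e,\lambda_{k+1})$. With no restriction on $G$, Stapledon's periods $1,2$ continue as $6,12,60,60,420,\dots$
- Fix $n$ and $c_0<d$. The integers $N$ that make $\varphi_{NP}$ effective for all $(P,G)$ with $|G|$ dividing $n$ and $c\le c_0$ are exactly the multiples of $\gcd(n,\lambda_{c_0+1})$.
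- The single factor $N=\lambda_{d+1}=e^{(1+o(1))d}$ works for all $(P,G)$ in dimension $d$, although faithful actions with $|G|=2^dd!$ occur. Every factor that always works is a multiple of $\lambda_d$. Thus $\lambda_{d+1}$ is optimal whenever $d+1$ is not a prime power.

Part (2) follows from a general criterion. Let $F$ be a lattice polytope at a fixed positive height. As usual, $f=\sum_{u\in F\cap\Lambda}a_ux^u$ is *nondegenerate* if, for each nonempty face $F'$ of $F$, the Laurent polynomials
$$\sum_{u\in F'\cap\Lambda}\xi(u)a_ux^u\qquad(\xi\in V^*)$$
have no common zero on $\operatorname{Hom}(\Lambda,\mathbb C^*)$.

**Theorem B.** Suppose $NP$ has a $G$-invariant lattice polyhedral subdivision, possibly the trivial one, in which each nonempty cell $F$, of any dimension, satisfies at least one of the following:

- (i) $F$ contains a lattice point fixed by $G_F$;
- (ii) $F$ supports a $G_F$-invariant nondegenerate polynomial.

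Then $\Phi_N$ is an effective polynomial.

Every lattice simplex satisfies (ii), by taking the sum of its vertex monomials. So Theorem B contains both [S1, Theorem 7.7] and the triangulation criterion of [S2]. It also extends the following two statements from groups of order two [C].

**Corollary.** The series $\varphi_P$ is effective in each of these cases:

- (a) every face $F$ with $\dim F>1$ contains a $G_F$-fixed lattice point;
- (b) $G$ is cyclic and every $P^g$ is a lattice polytope.

In particular, [S1, Corollary 7.10] holds for all finite groups.

*Proof.* In (a), the remaining faces are simplices. In (b), if $G_F=\langle g\rangle$, then $F^g$ is a nonempty face of $P^g$, so it contains a lattice point. ∎

Of the four conjectures in [S1, §12], Conjecture 12.1 was disproved by Santos and Stapledon (see [EKS]), and Conjecture 12.4 was disproved in [S2]. The other two have been verified in special cases, such as the permutahedron [ASV]. I know of no earlier general resolution of them.

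**Theorem C.**

1. The number $\varphi_P(1;g)$ is always a positive integer. Thus [S1, Conjecture 12.3] is true.
2. There is a ten-dimensional $P$ with $G=S_3\times C_3$ such that $\varphi_P$ is effective but no positive multiple of $\varphi_P(1)$ is a permutation character. Thus [S1, Conjecture 12.2] is false.

Two questions remain open here: whether $|G|$ can be replaced by $\exp G$ in Theorem A(2), and whether $\lambda_d$ always suffices when $d+1$ is a prime power.

## 2. Denominators and periods

For $H\le G$, let $\pi_H=\frac1{|H|}\sum_{h\in H}h$ be the projection onto $V^H$. If $F$ is an $H$-invariant polytope, then $F^H=\pi_H(F)$.

**Lemma 2.1.** If $V^H$ has codimension at most $k$, then $\gcd(|H|,\lambda_{k+1})\,\pi_H(\Lambda)\subseteq\Lambda$.

*Proof.* Fix $u\in\Lambda$, and let $n$ be the order of $\pi_Hu$ in $V/\Lambda$. Clearly $n$ divides $|H|$. We must show that, for each prime $p$, the $p$-part of $n$ is at most $k+1$.

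Let $S$ be a Sylow $p$-subgroup of $H$. Then $\operatorname{codim}V^S\le k$ and
$$[H:S]\,\pi_Hu=\sum_{h\in H/S}h\,\pi_Su.$$
So the $p$-part of $n$ divides the order of $\pi_Su$. We may therefore assume that $H$ is a $p$-group, so that $n$ is a power of $p$.

The lattice polytope $Q=\operatorname{conv}(Hu)$ lies in $\pi_Hu+\ker\pi_H$. Thus $\dim Q\le k$, and the only $H$-fixed point of $mQ$ is $m\pi_Hu$. All other orbits have size divisible by $p$. Hence $|mQ\cap\Lambda|$ is congruent modulo $p$ to $1$ if $n\mid m$, and to $0$ otherwise. That is,
$$\sum_{m\ge0}|mQ\cap\Lambda|\,t^m=\frac1{1-t^n}=\frac1{(1-t)^n}\qquad\text{in }\mathbb F_p[[t]].$$
By Ehrhart's theorem, multiplying the left side by $(1-t)^{k+1}$ gives a polynomial. Therefore $n\le k+1$. ∎

**Proof of Theorem A(1).** Put $k_g=\operatorname{codim}V^g\le c$. The function $L(m;g)$ is the Ehrhart quasi-polynomial of $P^g=\pi_{\langle g\rangle}(P)$, which has dimension $d-k_g$. By Lemma 2.1, the denominator of $P^g$ divides $\gcd(\operatorname{ord}g,\lambda_{k_g+1})$. Hence so does the period of $L(m;g)$.

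This proves the claim for $L$. The claim for $L_{d-k}$ follows because $L_{d-k}(m;g)=0$ when $k_g>k$. ∎

**Proof of Theorem A(2), given Theorem B.** Let $F$ be a nonempty face of $P$, and let $u$ be a vertex of $F$. The order of $G_F$ divides $|G|$, and $\operatorname{codim}V^{G_F}\le c$. By Lemma 2.1, $N\pi_{G_F}u$ is a $G_F$-fixed lattice point of $NF$. Apply Theorem B to the trivial subdivision of $NP$. ∎

**Proof of Theorem A(3).** Put $e=d-q+1$ and $\Lambda=\mathbb Z^q\oplus\mathbb Z^e$. Let $\operatorname{ht}$ be the sum of the first $q$ coordinates, and let $g$ permute them cyclically. Let $P$ be the product of the standard $(q-1)$-simplex with $[0,1]^e$. Then
$$L(m;g)=\begin{cases}(m+1)^e&\text{if }q\mid m,\\0&\text{otherwise,}\end{cases}\qquad D(t;g)=(1-t^q)(1-t)^e.$$
The statement about periods follows.

Now suppose $e\ge1$ and $r=q/\gcd(q,N)>1$. The series
$$\sum_mL(Nm;g)t^m=\sum_{r\mid m}(Nm+1)^et^m$$
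has a pole of order $e+1\ge2$ at a primitive $r$th root of unity. There $D(t;g)$ has only a simple zero. So $\varphi_{NP}$ is not a polynomial. ∎

## 3. Equivariant pure sheaves

We use the pure sheaves on fans of Barthel–Brasselet–Fieseler–Kaup [BBFK] and Bressler–Lunts [BL]. Karu [K] applied them to Ehrhart theory.

The natural approach to Theorem B is to cone each cell from its fixed point. The difficulty is that these subdivisions need not agree on common faces. We get around this by showing that the sheaves they produce are isomorphic, so the sheaves can still be glued.

All cones below are rational polyhedral cones contained in $\mathbb R_{\ge0}P$, and $K$ is a subgroup of $G$. For a cone $\sigma$, write $V_\sigma$ for its span, $[\sigma]$ for its fan of faces, and $\partial\sigma$ for the set of its proper faces. Let $A_\sigma$ be the ring of complex polynomial functions on $V_\sigma$, with linear functions in degree one, and let $A_\sigma^+$ be its maximal graded ideal.

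Modules are finitely generated and $\mathbb Q$-graded, and $\operatorname{ch}$ denotes the graded character. Suppose $X$ is a free $A_\sigma$-module with a compatible $K_\sigma$-action, and put $\overline X=X/A_\sigma^+X$. Maschke's theorem gives $X\cong A_\sigma\otimes\overline X$ equivariantly. Since the real representation $V_\sigma$ is self-dual,
$$\operatorname{ch}\overline X(g)=\det(1-tg\mid V_\sigma)\,\operatorname{ch}X(g).\tag{1}$$

A *sheaf* $\mathcal E$ on a fan $\Sigma$ consists of $A_\sigma$-modules $\mathcal E_\sigma$ and restriction maps $\mathcal E_\sigma\to\mathcal E_\tau$ for faces $\tau\le\sigma$. These maps are transitive, preserve degrees, and are compatible with $A_\sigma\to A_\tau$. For a subfan $\Delta$, let $\mathcal E(\Delta)$ be the space of compatible families $(s_\tau)_{\tau\in\Delta}$, with $\mathcal E(\varnothing)=0$. A *$K$-sheaf* on a $K$-invariant fan also has action maps $\mathcal E_\sigma\to\mathcal E_{g\sigma}$ compatible with all this structure.

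The sheaf is *pure* if each $\mathcal E_\sigma$ is free and each map $\mathcal E_\sigma\to\mathcal E(\partial\sigma)$ is onto. Sections over any subfan then extend to $\Sigma$, one cone at a time. Let $\mathcal E_\sigma^\circ$ be the kernel of $\mathcal E_\sigma\to\mathcal E(\partial\sigma)$. For a pure $K$-sheaf, filtering $\Delta$ by skeleta gives
$$\mathcal E(\Delta)\cong\bigoplus_{\tau\in\Delta}\mathcal E_\tau^\circ\tag{2}$$
as graded representations of $K_\Delta$.

The next lemma is part of the decomposition theorem of [BBFK, BL]. We include a proof.

**Lemma 3.1.** Let $\Sigma$ subdivide a cone $\sigma$, and let $\mathcal E$ be pure on $\Sigma$. Then $\mathcal E(\Sigma)$ is free over $A_\sigma$. Consequently the *pushforward* $\tau\mapsto\mathcal E(\Sigma|_\tau)$ is pure on $[\sigma]$.

*Proof.* Let $n=\dim\sigma$. Orient the cones, with the maximal ones oriented coherently. Let $C^j$ be the sum of the $\mathcal E_\tau$ over the cones $\tau$ of dimension $n-j$ that do not lie in the boundary of $\sigma$. Signed restriction maps give a complex
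$$0\to\mathcal E(\Sigma)\to C^0\to\dots\to C^n\to0.$$
We claim that it is exact.

For each $\rho\in\Sigma$, extend each vector in a basis of $\mathcal E_\rho^\circ$ to a global section that vanishes on all cones not containing $\rho$. By the filtration used for (2), the sections obtained from all $\rho\le\tau$ restrict to a basis of $\mathcal E_\tau$. Thus, as a sheaf of vector spaces, $\mathcal E$ is a direct sum of sheaves equal to $\mathbb C$ on the cones containing some $\rho$ and to zero elsewhere.

For such a summand, $C^\bullet$ is the cellular Borel–Moore chain complex of the interior of $\sigma+V_\rho$, subdivided by the sets $\tau+V_\rho$ with $\tau\ge\rho$. This interior is convex, hence homeomorphic to $\mathbb R^n$. Its Borel–Moore homology is spanned by the fundamental class, which is the image of the global section. This proves exactness.

Let $Z^j=\ker(C^j\to C^{j+1})$. Each $C^j$ has depth at least $n-j$ over $A_\sigma$. The sequences $0\to Z^j\to C^j\to Z^{j+1}\to0$ and descending induction give $\operatorname{depth}Z^j\ge n-j$. Hence $Z^0=\mathcal E(\Sigma)$ is free, by the Auslander–Buchsbaum formula.

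The same argument applies to every face of $\sigma$. The surjectivity condition for the pushforward holds because sections extend. ∎

A *periodic set* is a finite union $\Omega$ of cosets of $\Lambda$ in $\Lambda\otimes\mathbb Q$. For $Y\subseteq\Omega$, let $\mathbb C[Y]$ be the vector space with basis $x^w$ ($w\in Y$), graded by $\operatorname{ht}$.

**Definition.** Let $\Omega$ and $\Sigma$ be $K$-invariant. A *$K$-model of $\Omega$ on $\Sigma$* is a pure $K$-sheaf $\mathcal E$ such that, for every $\sigma\in\Sigma$,
$$\mathcal E_\sigma\cong\mathbb C[\sigma\cap\Omega]\quad\text{as graded }K_\sigma\text{-representations}.$$

These isomorphisms need not commute with restriction. Nevertheless, (2) and induction on dimension show that $\mathcal E_\sigma^\circ\cong\mathbb C[\operatorname{relint}\sigma\cap\Omega]$. Applying (2) again gives
$$\mathcal E(\Delta)\cong\mathbb C[\,|\Delta|\cap\Omega\,]\tag{3}$$
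as graded $K_\Delta$-representations, for every subfan $\Delta$. In particular, the pushforward of a $K$-model is a $K$-model.

**Lemma 3.2 (uniqueness).** Any two $K$-models $\mathcal E,\mathcal E'$ of $\Omega$ on $\Sigma$ are isomorphic as $K$-sheaves.

*Proof.* Suppose an isomorphism has been constructed on the cones of dimension less than $j$. Let $\sigma$ represent an orbit of $j$-dimensional cones. Both $\mathcal E_\sigma$ and $\mathcal E'_\sigma$ then surject onto $B=\mathcal E(\partial\sigma)$. All choices below are graded and $K_\sigma$-equivariant, which Maschke's theorem permits.

Choose a complement $U$ to $A_\sigma^+B$ in $B$, and lift it to $\mathcal E_\sigma$. By right exactness, $\mathcal E_\sigma^\circ$ maps onto $\ker(\overline{\mathcal E_\sigma}\to B/A_\sigma^+B)$. Choose $U_0\subseteq\mathcal E_\sigma^\circ$ mapping isomorphically onto this kernel. Since $\mathcal E_\sigma$ is free,
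$$\mathcal E_\sigma=(A_\sigma\otimes U)\oplus(A_\sigma\otimes U_0).$$
The map to $B$ is multiplication on the first summand and zero on the second.

The module $\mathcal E'_\sigma$ has the same description, with the same $U$ and some $U_0'$. The two modules have equal characters, so (1) gives $U_0\cong U_0'$. We obtain an equivariant isomorphism $\mathcal E_\sigma\cong\mathcal E'_\sigma$ commuting with the maps to $B$. Transport it along the orbit of $\sigma$, and continue by induction. ∎

**Lemma 3.3 (gluing).** If $\Omega$ has a $K_\sigma$-model on $[\sigma]$ for every $\sigma\in\Sigma$, then it has a $K$-model on $\Sigma$.

*Proof.* Suppose a $K$-model $\mathcal E$ has been constructed on the cones of dimension less than $j$. Let $\sigma$ represent an orbit of $j$-dimensional cones, and let $\mathcal F$ be a $K_\sigma$-model on $[\sigma]$. By Lemma 3.2, the restrictions of $\mathcal E$ and $\mathcal F$ to $\partial\sigma$ are isomorphic $K_\sigma$-sheaves.

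Set $\mathcal E_\sigma=\mathcal F_\sigma$, and use this isomorphism to define the restriction maps. Extend to the orbit of $\sigma$ by inducing from $K_\sigma$ to $K$. ∎

## 4. Proof of Theorem B

Write $C_F=\mathbb R_{\ge0}F$, with $C_\varnothing=0$.

**Proposition 4.1.** Let $\mathcal S$ be a $G$-invariant lattice subdivision of $P$ whose nonempty cells satisfy (i) or (ii). For every cell $F$, every subgroup $K\le G_F$, and every $K$-invariant periodic set $\Omega$, there is a $K$-model of $\Omega$ on $[C_F]$.

*Proof.* We use induction on $\dim F$, for all $K$ and $\Omega$ at once. For the empty cell, take $\mathcal E_0=\mathbb C[\{0\}\cap\Omega]$.

**Case (ii).** We use logarithmic derivatives, as in [B, S2]. Let $f=\sum a_ux^u$ be invariant and nondegenerate. For $\tau\le C_F$, put $\mathcal E_\tau=\mathbb C[\tau\cap\Omega]$. Restriction to a face kills the monomials outside that face. Let $\xi\in V_\tau^*$ act as multiplication by
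$$f_{\tau,\xi}=\sum_{u\in\tau\cap F\cap\Lambda}\xi(u)a_ux^u.$$
This defines a $K$-sheaf with the required characters. The space $\mathcal E(\partial\tau)$ is spanned by the monomials on the boundary of $\tau$, so $\mathcal E_\tau\to\mathcal E(\partial\tau)$ is onto.

It remains to prove freeness. The variety $\operatorname{Spec}\mathbb C[\tau\cap\Lambda]$ is a union of torus orbits indexed by the faces of $\tau$. By nondegeneracy, the only common zero of the $f_{\tau,\xi}$ is the torus-fixed point. Hence a basis of $V_\tau^*$ gives a homogeneous system of parameters.

Choose a lattice $\Lambda'$ containing $\Lambda$ and $\Omega$. The ring $\mathbb C[\tau\cap\Lambda']$ is finite over $\mathbb C[\tau\cap\Lambda]$. It is Cohen–Macaulay, by Hochster's theorem on normal affine semigroup rings [H]. So it is a finitely generated free $A_\tau$-module. Its graded direct summand $\mathcal E_\tau$ is therefore free.

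**Case (i).** Let $v\in F\cap\Lambda$ be fixed by $K$. Let $\Delta$ be the $K$-invariant fan of faces of $C_F$ that do not contain $v$. For $\tau\in\Delta$ we have $v\notin V_\tau$, and we put $\tau^+=\tau+\mathbb R_{\ge0}v$. The cones $\tau$ and $\tau^+$, for $\tau\in\Delta$, form the star subdivision $\Sigma$ of $C_F$ at $v$.

For each rational $a\in[0,1)$, the set $\Omega-av$ is periodic and $K$-invariant. By the induction hypothesis and Lemma 3.3, it has a $K$-model $\mathcal F^a$ on $\Delta$.

Let $y$ be the $v$-coordinate on $V_{\tau^+}=V_\tau\oplus\mathbb Rv$, so that $A_{\tau^+}=A_\tau[y]$. The values of $y$ on $\Omega\cap V_{\tau^+}$ have bounded denominators. Hence only finitely many $\mathcal F^a$ are nonzero. Define
$$\mathcal E_\tau=\mathcal F^0_\tau,\qquad\mathcal E_{\tau^+}=\bigoplus_a\mathcal F_\tau^a\otimes y^a\,\mathbb C[y],$$
where the formal symbol $y^a$ has degree $a$ and is fixed by $K$. For $\rho\le\tau$, the restrictions from $\tau$ to $\rho$ and from $\tau^+$ to $\rho^+$ come from the sheaves $\mathcal F^a$. The restriction from $\tau^+$ to $\tau$ takes the coefficient of $y^0$. This is a $K$-sheaf on $\Sigma$, and its modules are free.

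We check the characters. Since $v\in\Lambda$, the points of $\tau^+\cap\Omega$ are exactly the points
$$w+(a+j)v,\qquad a\in[0,1)\cap\mathbb Q,\quad j\in\mathbb Z_{\ge0},\quad w\in\tau\cap(\Omega-av),$$
and this expression is unique. The point $v$ is fixed and has height one. Therefore $\mathcal E_{\tau^+}\cong\mathbb C[\tau^+\cap\Omega]$ as graded representations of $K_{\tau^+}=K_\tau$.

We check surjectivity at $\tau^+$. A section on $\partial\tau^+$ consists of an element $s\in\mathcal F_\tau^0$ and a finite sum
$$\sum_{a,j}s_{a,j}\,y^{a+j},\qquad s_{a,j}\in\mathcal F^a(\partial\tau),$$
subject to $s|_{\partial\tau}=s_{0,0}$. Lift $s_{0,0}$ to $s$. Lift each other $s_{a,j}$ to $\mathcal F^a_\tau$, using the purity of $\mathcal F^a$. This extends the section to $\tau^+$.

At the cones $\tau\in\Delta$, both conditions are inherited from $\mathcal F^0$. Thus $\mathcal E$ is a $K$-model of $\Omega$ on $\Sigma$. Its pushforward is the required model on $[C_F]$. ∎

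**Proof of Theorem B.** First let $\mathcal S$ be as in Proposition 4.1, and let $\Omega$ be any $G$-invariant periodic set. Lemma 3.3 gives a $G$-model $\mathcal E$ of $\Omega$ on the fan $\Sigma$ over $\mathcal S$. By Lemma 3.1, $X=\mathcal E(\Sigma)$ is a finitely generated free $A_{C_P}$-module. By (1) and (3),
$$D(t)\cdot\operatorname{ch}\mathbb C[C_P\cap\Omega]=\operatorname{ch}\overline X.$$
The right side is the character of a finite-dimensional graded representation.

Now apply this with the lattice $\{u\in\Lambda:N\mid\operatorname{ht}u\}$, the height function $\operatorname{ht}/N$, the polytope $NP$, and the periodic set $\Omega=\Lambda$. We find that $D(t)\sum_mL(m)t^{m/N}$ is a finite sum with effective coefficients. Replacing $t$ by $t^N$ gives the theorem. ∎

## 5. The value at $t=1$

**Proof of Theorem C(1).** Put $\pi=\pi_{\langle g\rangle}$ and $n=\dim V^g$. For a full-rank lattice $\Gamma\subset V^g$, a Riemann sum gives
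$$I(\Gamma):=\lim_{t\to1^-}(1-t)^n\sum_{u\in C_P\cap\Gamma}t^{\operatorname{ht}u}=\frac1{\operatorname{covol}\Gamma}\int_{C_P\cap V^g}e^{-\operatorname{ht}}.$$
The height function is integral on the lattice $\pi\Lambda\supseteq\Lambda^g$, and $P^g=\pi P$ is a lattice polytope for $\pi\Lambda$. Hence $I(\pi\Lambda)$ is its normalized volume, a positive integer. It follows that
$$\varphi_P(1;g)=\det(1-g\mid V/V^g)\,I(\Lambda^g)=I(\pi\Lambda)\cdot\frac{\det(1-g\mid V/V^g)}{[\pi\Lambda:\Lambda^g]}.$$

The determinant is positive, because the eigenvalues of $g$ on $V/V^g$ are $-1$ or occur in nonreal conjugate pairs. It therefore equals the order of the cokernel of $1-g$ on the lattice $\Lambda/\Lambda^g$. This cokernel is $\Lambda/(\Lambda^g+(1-g)\Lambda)$, and $\pi$ maps it onto $\pi\Lambda/\Lambda^g$. So the last fraction is a positive integer. ∎

The lattice divisibility in the last step is known in other contexts; compare the proof of [AS, Lemma 1.6].

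**Proof of Theorem C(2).** Let $s$ be a transposition and $r$ a $3$-cycle in $S_3$. Write $1,\varepsilon,\theta$ for the trivial, sign and two-dimensional irreducible characters of $S_3$. Let $z$ generate $C_3$, and let $\eta$ be the regular character of $C_3$. We use [S1, Proposition 6.1]: for a simplex, $\varphi$ is the graded permutation character on the lattice points of the half-open parallelepiped spanned by its vertices.

*Step 1: a four-dimensional polytope.* Let $T$ be the triangle in $\mathbb Z^3/\mathbb Z(1,1,1)$ spanned by the images of the basis vectors. The group $S_3$ permutes these, and $\varphi_T=1+t+t^2$. Put
$$B=\operatorname{conv}\bigl(T\times\{0\},\ \{0\}\times[-1,1]\bigr),\qquad R=B\times[0,1],$$
with $S_3$ acting trivially on the added coordinates. Each polytope is placed at height one as usual.

The slice of $mB$ at level $j$ is $(m-|j|)T$, so $E_B=\frac{1+t}{1-t}E_T$. Taking the product with $[0,1]$ multiplies $L(m)$ by $m+1$, so $E_R=\frac{d}{dt}(tE_B)$. This gives:

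| $g$ | $E_B(t;g)$ | $D(t;g)$ for $R$ | $\varphi_R(t;g)$ |
|---|---|---|---|
| $1$ | $\frac{(1+t)(1+t+t^2)}{(1-t)^4}$ | $(1-t)^5$ | $1+7t+10t^2+6t^3$ |
| $s$ | $\frac{1+t+t^2}{(1-t)^3}$ | $(1-t)^4(1+t)$ | $1+5t+8t^2+4t^3$ |
| $r$ | $\frac{1+t}{(1-t)^2}$ | $(1-t)^3(1+t+t^2)$ | $1+4t+4t^2+3t^3$ |

Therefore
$$\varphi_R=(1+5t+7t^2+4t^3)+(t+2t^2+t^3)\,\theta-t^2\varepsilon.\tag{4}$$

*Step 2: a simplex.* Let $\Gamma=\{x\in(\tfrac12\mathbb Z)^3:x_1+x_2+x_3\in\mathbb Z\}$. Let $Q$ be the convex hull of the six standard basis vectors in the lattice $\Gamma\oplus\Gamma$, with height the coordinate sum. Let $z$ rotate the coordinates in both copies of $\Gamma$. Let odd permutations in $S_3$ exchange the copies, and let even ones act trivially.

The parallelepiped points are the pairs $(a,b)$ in which each entry is $0$ or a rotation of $(\frac12,\frac12,0)$. Hence
$$\varphi_Q=1+\eta(1+\varepsilon)(t+t^2)+\eta t^2.$$

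*Step 3: the join.* Let $z$ act trivially on $R$. Let $P=\operatorname{conv}(R\cup Q)$ in the direct sum of the two ambient lattices, which have ranks $5$ and $6$, with heights added. Then $\dim P=10$ and $C_P=C_R\times C_Q$. So
$$\varphi_P=\varphi_R\varphi_Q=(1+\eta t^2)\varphi_R+\eta(t+t^2)(1+\varepsilon)\varphi_R.$$
By (4), the only negative terms in the first summand are $-\varepsilon t^2$ and $-\eta\varepsilon t^4$. On the other hand,
$$(1+\varepsilon)\varphi_R=(1+5t+6t^2+4t^3)(1+\varepsilon)+2(t+2t^2+t^3)\,\theta.$$
Thus the second summand is effective and contains $6\eta\varepsilon t^2+10\eta\varepsilon t^4$. Since $\eta$ contains the trivial character, $\varphi_P$ is effective.

*Step 4: the obstruction.* Since $\eta(z)=0$, we have $\varphi_P(1;zh)=\varphi_R(1;h)$ for $h\in S_3$. So the values of $\varphi_P(1)$ at $z$, $zs$, $zr$ are $24$, $18$, $12$.

Suppose $n\varphi_P(1)$, with $n>0$, is the character of a $G$-set $X$. Then $Y=X^z$ is an $S_3$-set of size $24n$. Because $\langle zs\rangle=\langle z,s\rangle$, we have $|Y^s|=18n$. Also $Y^r\subseteq X^{zr}$, so $|Y^r|\le12n$. The multiplicity of $\varepsilon$ in the permutation representation on $Y$ is then
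$$\tfrac16\bigl(|Y|-3|Y^s|+2|Y^r|\bigr)\le\tfrac n6(24-54+24)<0,$$
which is impossible. ∎

**Remark.** By (4), the four-dimensional polytope $R$ has a polynomial $\varphi_R$ that is not effective. It is therefore a counterexample to the effectiveness conjecture [S2, Conjecture 1.2] in lower dimension than those of [C]. Uchiumi [U] reports independent counterexamples by Chalmers and by Ziegler. I have not seen those, and make no priority claim for this by-product.
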